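# The Maximum of the Binding Energy of Excitons and Polarons in Deep Quantum Wells

Claude

*Autonomous unpublished manuscript*

## 1. General Discussion

This article determines at which width a deep quantum well binds an excitation most strongly, how large the binding energy becomes, and which shape of the well is best. At finite barrier height the binding energy approaches a bulk value for both very wide and very narrow wells. Gerlach and Smondyrev [1] therefore expected a maximum in between. They exhibited it variationally for a GaAs structure (see also [2]) and noted that its position may depend on the system. We derive upper and lower bounds that agree asymptotically and thereby fix its position and height.

The models belong to the class of [1]: particles confined in the $z$-direction, with Coulomb or Fröhlich interaction. We treat a polaron of arbitrary coupling strength without parameter mismatch, and an exciton without phonons, with or without mismatch. In the absence of mismatch the confinement may be **any measurable potential** with $0\le V(z)\le V_0$. This includes graded wells, multilayers and superlattices. With $\hbar=1$, put

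$$k=\sqrt{2mV_0},\qquad \varepsilon=\inf\operatorname{spec}\Big(\frac{p_z^2}{2m}+V\Big)=V_0\cos^2\theta,\qquad K=\frac{p_z^2}{2m}+V-\varepsilon ,$$

where $0\le\theta\le\pi/2$. The rectangular well with the same $V_0$ and $\varepsilon$ has the width

$$L=\frac{2\theta}{k\cos\theta},\tag{1}$$

which is the effective width of [1]. The binding energy $B$ is the sum of the levels $\varepsilon$ of the particles minus the ground-state energy.

We consider $k\to\infty$, in the polaronic or excitonic units specified below. Theorems 1–3 give the following leading behavior. Here $B_2(\alpha)$ is the binding energy of the planar polaron, $\delta$ measures the mass mismatch, and the table takes equal $k$ for electron and hole.

| System | Maximal binding energy | Optimal width |
|---|---|---|
| Polaron, any $\alpha>0$ | $B_2(\alpha)-\alpha d_*(\ln k)/k$ | $\ell_*/k$ |
| Exciton, no mismatch | $4-32d_*/k$ | $\ell_*/k$ |
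| Exciton, heavier barrier masses | $4-24(9\delta/4)^{1/3}k^{-2/3}$ | $(12/\delta)^{1/3}k^{-4/3}$ |

The constants $\ell_*\approx2.42$ and $d_*\approx1.249$ are universal. In the first two rows the maximum is taken over all shapes, and a single rectangular well attains it to the order shown.

We first establish three facts about the transverse motion. For the rest of this section $2m=k=1$.

### The rectangular well

Write $s=\sin\theta$, $c=\cos\theta$, $t=\cot\theta$ and $n=\theta+t$. The ground-state density is

$$f_\theta(z)=\frac cn\begin{cases}\cos^2(cz),&|z|\le\theta/c,\\ c^2e^{-2s(|z|-\theta/c)},&|z|>\theta/c.\end{cases}$$

Its distribution function satisfies $F_\theta=\frac12+(cz+\sin cz\cos cz)/2n$ in the well, and $1-F_\theta=f_\theta/2s$ to the right of it. Integration gives the mean distance of two independent points with this density:

$$d(\theta)=2\int F_\theta(1-F_\theta)\,dz=\frac Gc,\qquad G=\frac{2n}3-\frac1{2n}+\frac Q{n^2},\qquad Q=\frac{t^3}{12}-\frac{\theta+sc}8 .\tag{2}$$

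**Lemma 1.** *The function $d$ has exactly one critical point $\theta_*$ in $(0,\pi/2)$, and this is its minimum.*

*Proof.* The function diverges at both ends. From $n'=-t^2$ and $Q'=-t^2(1+t^2+s^2)/4$ we get $G'=-t^2Y$, where

$$Y=\frac23+\frac{3+t^2+s^2}{4n^2}-\frac{2Q}{n^3}\ge\frac12 .$$

Thus $d'$ has the sign of $G-t^3Y$, whose derivative is $t^2[(2+3t^2)Y-tY']$. Since $\theta\ge\tan(\theta/2)$, we have $n\ge1/s\ge t$. Using also $-Q\le n/8$ and $c^3s^2\le1/4$, we find

$$tY'=-\frac{t^2(t^2+c^2)}{2n^2}+\frac{t^3(2+t^2+s^2)}{n^3}-\frac{6Qt^3}{n^4}\le\frac{t^2}2+\frac{15}4c^3<1+\frac32t^2 .$$

Hence $G-t^3Y$ is strictly increasing. ∎

We define $d_*=d(\theta_*)$ and $\ell_*=2\theta_*/\cos\theta_*$. Evaluating the closed formulae by hand gives $\theta_*\approx0.823$ and the values quoted above.

Let $I_\theta(p)=f_\theta(F_\theta^{-1}(p))$, and set $I_0=I_{\pi/2}=0$. Since $f_\theta$ is log-concave, $I_\theta$ is concave. For $0\le\sigma\le1$ and $U$ uniform on $(0,1)$, put

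$$\zeta_{\theta,\sigma}=\int_{1/2}^U\frac{dp}{I_\theta(p)+\sigma}.$$

This variable has a symmetric decreasing density, which is $f_\theta$ when $\sigma=0$. For fixed $\gamma_1,\gamma_2>0$ and independent $\zeta,\zeta'$, define

$$D_M(\theta_1,\theta_2;\sigma)=\mathbb E\min\big(|\zeta_{\theta_1,\sigma}/\gamma_1-\zeta'_{\theta_2,\sigma}/\gamma_2|,\,M\big).$$

If $\sigma=0$ and one angle is $0$ or $\pi/2$, set $D_M=M$. Near such points one of the densities is uniformly small, so $D_M$ is continuous on $[0,\pi/2]^2\times[0,1]$.

We omit $\sigma$ when it vanishes and write $D=\lim_{M\to\infty}D_M$. For $\gamma_1=\gamma_2=1$ we write $d_M(\theta)=D_M(\theta,\theta)$. By monotonicity and compactness, every closed set $\Theta$ of angles satisfies

$$\min_\Theta D_M\uparrow\min_\Theta D\qquad(M\to\infty).\tag{3}$$

### Wells of arbitrary shape

For any $0\le V\le1$, the equation $K\varphi=0$ has a positive solution, which need not be normalizable. For a bounded interval $J$, let $\varphi_J$ be its normalized restriction to $J$. Let $\sigma_J$ be the sum of the two boundary values of $\varphi_J^2$.

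The next lemma says that $\varphi$ is no more concentrated than the ground state of the rectangular well (1). Comparison with a model density is a familiar method in isoperimetry; see, e.g., [3].

**Lemma 2.** *For two such potentials, let $X_1,X_2$ be independent with densities $\varphi_{1,J_1}^2,\varphi_{2,J_2}^2$. If $\sigma_{J_1},\sigma_{J_2}\le\sigma\le1$, then*

$$\mathbb E\min(|X_1/\gamma_1-X_2/\gamma_2|,M)\ge D_M(\theta_1,\theta_2;\sigma).$$

*Proof.* Consider one density $f=\varphi_J^2$, with distribution function $F$. We claim that

$$f(z)\le I_\theta(F(z))+\sigma .\tag{4}$$

The function $u=\varphi'/\varphi$ obeys $-c^2-u^2\le u'\le s^2-u^2$. The second inequality forces $|u|\le s$, since otherwise $u$ would blow up at a finite point. For $\theta=0$, $\varphi$ is therefore constant. For $\theta=\pi/2$ it is convex. In both cases $f\le\sigma$.

For the other angles, $u_\theta=f_\theta'/2f_\theta$ solves $u_\theta'=-c^2-u_\theta^2$ in the well and equals $\pm s$ outside. Given $z$, choose $y$ in the closed well with $u_\theta(y)=u(z)$. Then $u(z+x)\ge u_\theta(y+x)$ for $x>0$, and the reverse holds for $x<0$.

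The ratio $r=(1-F_\theta)/f_\theta$ is nonincreasing by log-concavity, and $r'=-1-2u_\theta r$. Hence

$$\frac d{dx}\big[f(z+x)\,r(y+x)\big]\ge-f(z+x)\qquad(x>0).$$

Integrate up to the right end of $J$, and argue symmetrically on the left. With $p=F(z)$ and $p_0=F_\theta(y)$, this gives

$$f(z)\le I_\theta(p_0)\min\Big(\frac{1-p}{1-p_0},\frac p{p_0}\Big)+\sigma .$$

Concavity of $I_\theta$ now yields (4).

By (4), the map $z\mapsto\int_{1/2}^{F(z)}dp/(I_\theta+\sigma)$ is 1-Lipschitz. It carries the law of $X$ to that of $\zeta=\zeta_{\theta,\sigma}$. Thus $\mathbb P(X\in A)\le\mathbb P(|\zeta|\le|A|/2)$ for all Borel sets $A$. If $X^*$ has the symmetric decreasing rearrangement of $f$ as its density, then $|X^*|$ is therefore stochastically larger than $|\zeta|$.

By the Riesz rearrangement inequality [4], $\mathbb P(|X_1/\gamma_1-X_2/\gamma_2|\le x)$ does not decrease when both $X_i$ are replaced by $X_i^*$. Nor does it decrease when the $X_i^*$ are replaced in turn by $\zeta_i$, because a convolution of symmetric decreasing functions is symmetric decreasing. Integration over $0<x<M$ finishes the proof. ∎

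A multilayer structure may have no spectral gap, so we must also control approximate ground states.

**Lemma 3.** *Fix $M,\gamma_1,\gamma_2$. There is a function $\eta(\delta)$, independent of the potentials and tending to $0$ with $\delta$, such that the following holds.*

*(a) If $g\in L^2(\mathbb R^2)$ is normalized and $\langle g,(K_1+K_2)g\rangle\le\delta$, then*

$$\int\min(|z_1/\gamma_1-z_2/\gamma_2|,M)\,|g|^2\ge D_M(\theta_1,\theta_2)-\eta(\delta).$$

*(b) Let $m_\tau$ have the kernel $\min(|z-z'|,M)\,e^{-\tau K}(z,z')$. If $\psi$ is normalized, $\langle\psi,K\psi\rangle\le\delta$ and $\tau\ge1/\delta$, then*

$$\langle\psi,m_\tau\psi\rangle\ge d_M(\theta)-M\langle\psi,(1-e^{-\tau K})\psi\rangle-\eta(\delta).$$

*Proof.* Divide the line into cells $J$ of length $R\ge2$, and let $P=\sum_J|\varphi_J\rangle\langle\varphi_J|$. We have $\langle\psi,K\psi\rangle=\int\varphi^2|(\psi/\varphi)'|^2$ and $|\varphi'/\varphi|\le1$. The Poincaré inequality on each cell therefore gives

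$$K\ge(1-P)/C_R,\qquad C_R=R^2e^{2R}.\tag{5}$$

In particular, $\|\psi-P\psi\|^2\le C_R\delta$.

By averaging over shifts, choose the grid so that $|\psi|^2$ has mass at most $2/R$ within distance $1$ of the grid points. The mass of $\varphi_J^2$ in that region is at least $\sigma_J/3$. Consequently

$$\sum_J|\langle\varphi_J,\psi\rangle|^2\sigma_J\le3\big(\sqrt{2/R}+\sqrt{C_R\delta}\big)^2 .$$

Call a cell bad if $\sigma_J>R^{-1/2}$. As $\delta\to0$, the bad cells have total weight at most $6R^{-1/2}+o(1)$ in $P\psi$. All of this also holds for vector-valued $\psi$.

(a) Choose a grid for each variable and replace $g$ by $P_1P_2g$. Its density is a mixture of the products considered in Lemma 2. Discarding bad cells, we obtain the lower bound

$$D_M(\theta_1,\theta_2;R^{-1/2})-12MR^{-1/2}-o(1).$$

Let $\delta\to0$ and then $R\to\infty$, using the uniform continuity of $D_M$.

(b) Let $1_y$ be the indicator of $[y,y+M]$, and put $\Xi(A)=\int dy\,1_yA1_y$. This map multiplies kernels by $(M-|z-z'|)_+$, preserves operator inequalities, and has $\Xi(1)=M$. Thus $m_\tau=Me^{-\tau K}-\Xi(e^{-\tau K})$.

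By (5), $e^{-\tau K}\le(1+\tau K)^{-1}\le P+C_R\delta$. It follows that

$$\langle\psi,\Xi(e^{-\tau K})\psi\rangle\le\langle P\psi,\Xi(P)P\psi\rangle+o(1)=\sum_J|\langle\varphi_J,\psi\rangle|^2\,\mathbb E(M-|X_J-X_J'|)_++o(1),$$

where $X_J,X_J'$ are independent with density $\varphi_J^2$. Apply Lemma 2 and take the limits as in (a). ∎

## 2. Polarons

Polarons in finite wells were calculated to first order in $\alpha$ in [1,5,6]; for the planar polaron see [7]. In [1,6], Rosen–Morse and rectangular wells of equal effective width gave nearly equal energies. We are not aware of a result that locates the maximum at arbitrary coupling or compares all shapes.

With $2m=\omega_{\rm LO}=1$ and $N$ the phonon number, the Hamiltonian is

$$H=-\Delta+V(z)+N+\sqrt{\frac\alpha{2\pi^2}}\int\frac{d^3q}{|\mathbf q|}\big(e^{i\mathbf q\cdot\mathbf r}a_{\mathbf q}+{\rm h.c.}\big).$$

Its planar counterpart, with position $X$ and momentum $p$, is

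$$H[v]=p^2+N+\Phi(v),\qquad\Phi(v)=\int d^2q\,v(q)\big(e^{iq\cdot X}a_q+{\rm h.c.}\big),\qquad v(q)^2=\frac\alpha{2\pi|q|}.$$

Put $B_2=-\inf\operatorname{spec}H[v]$ and $\lambda=(\ln k)/k$. The coupling $\alpha>0$ is fixed but arbitrary.

### Lower bound on the binding energy

Take a rectangular well with fixed $\theta$. Restrict $H$ to states whose transverse factor is the ground state of the well. For each planar wave vector, only one combination of phonon modes then couples to the electron. Integration over $q_z$ gives

$$B\ge-\inf\operatorname{spec}H[v\sqrt{\mathcal F}],\qquad \mathcal F(q)=\mathbb Ee^{-|q||z-z'|}\ge e^{-|q|\bar d},\qquad \bar d=d(\theta)/k,\tag{6}$$

where $z,z'$ are independent with the ground-state density. We work with an ultraviolet cutoff. The final estimate is uniform in it, and the energies converge when it is removed.

Let $H_0=p^2+N+1$ and $\|\Psi\|_1=\|H_0^{1/2}\Psi\|$. Following Lieb and Yamazaki [8], write the modes $|q|>q_0$ as a commutator with $p$, and estimate the other modes directly. Since $\int_{|q|>q_0}v^2/q^2=\alpha/q_0$ and $\int_{|q|\le q_0}v^2=\alpha q_0$, this yields

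$$|\langle\Psi',\Phi(v)\Psi\rangle|\le\|\Psi'\|_1\big(4\sqrt{\alpha/q_0}\,\|\Psi\|_1+2\sqrt{\alpha q_0}\,\|\Psi\|\big).\tag{7}$$

Let $E\le0$ be the ground-state energy of $H[v]$, and let $h=H[v]-E+1$. Then $h\ge1$, and (7) gives $h\ge H_0/2-C$. Hence $h\ge c_0H_0$ for some $c_0\in(0,1]$ depending only on $\alpha$.

Split $\Psi=\Psi_<+\Psi_>$ at $|p|=q_0$, and put $\eta=6\sqrt{\alpha/q_0}$. Since $\|\Psi_>\|\le\|\Psi_>\|_1/q_0$, inequality (7) implies

$$\langle\Psi,h\Psi\rangle\ge(c_0-\eta)\|\Psi_<\|_1^2+(1-2\eta)\|\Psi_>\|_1^2 .$$

For $\eta<c_0/2$ we conclude that

$$h^{-1}\le\mathcal G(p):=\frac2{c_0}1_{|p|\le q_0}+\frac1{(1-2\eta)(p^2+1)} .\tag{8}$$

As trial state in (6), take a normalized $\Psi$ in the spectral subspace $[E,E+\delta]$ of $H[v]$. The commutation relations give the pull-through formula

$$h\,a_q\Psi=-v(q)e^{-iq\cdot X}\Psi+a_q(H[v]-E)\Psi .$$

Insert it into $\langle\Psi,\Phi(v\sqrt{\mathcal F}-v)\Psi\rangle$. The last term contributes at most $2\|v\|\,\|N^{1/2}(H[v]-E)\Psi\|$, which vanishes as $\delta\to0$ at fixed cutoff. Using (8) and $2(1-\sqrt{\mathcal F})\le\min(|q|\bar d,2)$, we obtain

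$$B_2-B\le\sup_p\frac\alpha{2\pi}\int d^2q\,\min(\bar d,2/|q|)\,\mathcal G(p-q).$$

Both factors are symmetric decreasing, so the supremum is at $p=0$. Its value is $\alpha\bar d\,[(1-2\eta)^{-1}\ln(1/\bar d)+O_\eta(1)]$. Letting $k\to\infty$ and then $\eta\to0$ gives

$$B\ge B_2-\alpha\lambda\,(d(\theta)+o(1)).\tag{9}$$

### Upper bound on the binding energy

Now $0\le V\le k^2$ is arbitrary. We fix $M$, and all error terms will be uniform in $V$.

Let $(X_t,z_t)$ be Brownian motion with generator $\Delta$. In phonon-vacuum matrix elements of $e^{-TH}$, elimination of the phonons [9] produces the weight $e^A$, where

$$A=\frac\alpha2\int_0^T\!\!\int_0^T\frac{e^{-|t-s|}\,dt\,ds}{\sqrt{|X_t-X_s|^2+(z_t-z_s)^2}} .$$

Let $A_2$ be the same expression without $z$. Testing $e^{-TH[v]}$ with increasingly wide wave packets gives $\mathbb E_Xe^{A_2}\le e^{TB_2}$.

We use the representation of the polaron measure as a mixture of Gaussians, and the resulting Gaussian domination [10]. Fix the path $z$. Since $x^{-1/2}=\int_0^\infty e^{-ux}(\pi u)^{-1/2}du$, the weight $e^A$ is a positive superposition of weights $\exp(-\sum_ju_j|X_{t_j}-X_{s_j}|^2)$. Under each of these, $X_t-X_s$ is a centered isotropic Gaussian whose variance is at most the free one.

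The integrand of $A_2-A$ decreases with $|X_t-X_s|$. Its weighted mean is therefore at least its free mean. Jensen's inequality gives $\mathbb E_Xe^{A_2}\ge e^{b}\,\mathbb E_Xe^A$, where $b=\mathbb E_X(A_2-A)$. Thus

$$\mathbb E_Xe^A\le e^{TB_2-b},\qquad b=\alpha\int_0^Tdt\,e^{-t}\int_0^{T-t}ds\;w_t(z_{s+t}-z_s),\tag{10}$$

where the function

$$w_t(\zeta)=\frac{|\zeta|}{2t}\int_0^\infty e^{-\zeta^2x^2/4t}\Big(1-\frac x{\sqrt{1+x^2}}\Big)dx$$

increases with $|\zeta|$.

Put $t_0=k^{-2}\ln k$, $t_1=1/\ln k$ and $m(\zeta)=\min(|\zeta|,M/k)$. The last bracket has integral $1$. Hence $e^{-t}w_t\ge(1-o(1))\,m/2t$ for $t_0\le t\le t_1$. For integer $T$ it follows that $b\ge(1-o(1))\sum_{j=0}^{T-1}b_j$, where

$$b_j=\frac\alpha2\int_{t_0}^{t_1}\frac{dt}t\int_j^{j+1-t}ds\;m(z_{s+t}-z_s)\le\alpha M\lambda .$$

Because the $b_j$ are uniformly small, $e^{-b}\le\prod_j(1-\vartheta b_j)$ with a constant $\vartheta=1-o(1)$.

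By the Markov property, the remaining $z$-integral is a matrix element of $S^T$, where

$$S=e^{-K}-\vartheta Z,\qquad Z=\frac\alpha2\int_{t_0}^{t_1}\frac{dt}t\int_0^{1-t}ds\;e^{-sK}m_te^{-(1-s-t)K},$$

and $m_t$ has the kernel $m(z-z')e^{-tK}(z,z')$.

The semigroup $e^{-TH}$ preserves positivity. Therefore $B$ is the exponential growth rate of the expectation of $e^{-T(H-\varepsilon)}$ in a Gaussian wave packet times the vacuum. By (10),

$$B\le B_2+\ln\|S\| .$$

The kernel of $S$ is symmetric and nonnegative, so $\|S\|=\sup\operatorname{spec}S$. Choose a normalized $\psi$ with $\langle\psi,S\psi\rangle\ge\|S\|-\lambda^2$. Since $\|Z\|\le\alpha M\lambda$ and $\|e^{-K}\|=1$, we have $\langle\psi,(1-e^{-K})\psi\rangle=O(\lambda)$.

Let $\tilde\psi$ be the normalized projection of $\psi$ on $\{K\le1\}$. Then $\|e^{-sK}\psi-\tilde\psi\|=o(1)$ uniformly for $0\le s\le1$. After rescaling lengths by $k$, Lemma 3(b) applies with $\delta=1/\ln k$. It gives $\langle\tilde\psi,m_t\tilde\psi\rangle\ge(d_M(\theta)-o(1))/k$ for $t_0\le t\le t_1$.

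Since $\ln(t_1/t_0)=(2+o(1))\ln k$, we get $\langle\psi,Z\psi\rangle\ge\alpha\lambda(d_M(\theta)-o(1))$. Hence

$$B\le B_2-\alpha\lambda\,(d_M(\theta)-o(1))\qquad\text{uniformly in }V.\tag{11}$$

To this order, no structure binds better than the rectangular well of the same effective width.

**Theorem 1.** *Fix $\alpha>0$ and let $k\to\infty$. For the rectangular well (1) with fixed $\theta$, one has $B=B_2-\alpha\lambda(d(\theta)+o(1))$. Moreover,*

$$\sup_{0\le V\le k^2}B=B_2(\alpha)-\alpha\,(d_*+o(1))\frac{\ln k}k .$$

*Every family of potentials that comes within $o(\lambda)$ of this supremum has $\theta\to\theta_*$. Among rectangular wells the maximum is attained for large $k$, and every maximizing width satisfies $kL_{\max}\to\ell_*$.*

*Proof.* The two expansions follow from (9), (11) and (3). By (3) and Lemma 1, angles outside any fixed neighborhood of $\theta_*$ lose an additional positive multiple of $\lambda$. This proves the convergence statements and confines the competing widths to a compact interval.

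Finally, $B$ is continuous in $L$, because after a rescaling of lengths $L$ enters only through coefficients of the Hamiltonian. The maximum is therefore attained. ∎

## 3. Excitons

The excitonic peak was found variationally by Greene, Bajaj and Phelps [11]. With mismatch, Andreani and Pasquarello [12] did not see it in their range of widths, whereas [2] did. The upper and lower bounds evaluated in [2] differ by up to 20% without mismatch and by a factor of 1.5 with it. Accurate numerical solutions exist for specific structures [13]. The planar limit has been proved for atoms between hard walls [14], a setting in which the peak does not arise.

We use the model of [2] at zero total in-plane momentum. The units are the Rydberg energy and Bohr radius of the barrier:

$$H-\varepsilon_1-\varepsilon_2=-\nu(z_1,z_2)\Delta_\rho+K_1+K_2-W(\rho,z_1,z_2),\tag{12}$$

$$K_i=-\partial_{z_i}\nu_i(z_i)\partial_{z_i}+V_i(z_i)-\varepsilon_i,\qquad\nu(z_1,z_2)=\nu_1(z_1)+\nu_2(z_2).$$

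Here $\nu_i(z)=1/2m_i(z)$, and the barrier values satisfy $\nu_1+\nu_2=1$. The barrier heights are $\nu_ik_i^2$, with $k_i=\gamma_ik$ and $\gamma_i$ fixed. Write $r^2=\rho^2+(z_1-z_2)^2$. We consider two cases.

- **No mismatch.** The masses are constant, $W=2/r$, and the potentials $0\le V_i\le\nu_ik_i^2$ are arbitrary.
- **Mismatch of GaAs/AlGaAs type.** The wells are rectangular, with common width $L$. In the well, $\nu_i(z)=\nu_i+\delta_i$ with fixed $\delta_i\ge0$ and $\delta=\delta_1+\delta_2>0$. The dielectric constant of the well is $\kappa\ge1$ times that of the barrier. The interaction $W$ contains all image charges. As in [2], self-image terms are omitted.

We need two properties of the interaction:

$$0\le W\le\frac2r,\qquad\int\Big(\frac2\rho-W\Big)d^2\rho\le4\pi|z_1-z_2|+2\pi(\kappa-\kappa^{-1})L.\tag{13}$$

Positivity holds because $W$ is a Green function. For the upper bound, use the image series [15] with $\beta=(\kappa-1)/(\kappa+1)$. Its weights are:

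- $\beta^{|j|}/\kappa$, $j\in\mathbb Z$, if both charges are in the well;
- $(1-\beta)\beta^j$, $j\ge0$, if exactly one is;
- $(1-\beta^2)\beta^{2j}$, $j\ge0$, if they are on opposite sides.

In each case the weights sum to $1$ and all distances are at least $r$. If both charges are in the same barrier, the direct term is supplemented by an image of weight $-\beta$ and by more distant positive images of total weight $\beta$. Again $W\le2/r$.

For the integral, the planar Fourier transform of $W$ is $8\pi$ times the Green function of $-\partial\kappa(z)\partial+\kappa(z)q^2$. The solutions decaying at $\pm\infty$ are $1\mp qy(z)+O(q^2)$, where $y(z)=\int_0^zdz'/\kappa(z')$. Their Wronskian is $2q+q^2(\kappa-\kappa^{-1})L+O(q^3)$. Letting $q\to0$ shows that the integral equals $4\pi|y(z_1)-y(z_2)|+2\pi(\kappa-\kappa^{-1})L$, which proves (13).

### Lower bound on the binding energy

For rectangular wells let $\varphi_i$ be the normalized ground states. Let $\bar\nu$ and $\bar d$ be the means of $\nu$ and $|z_1-z_2|$ in the state $\varphi_1\varphi_2$.

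Use the trial function $\varphi_1\varphi_2\sqrt{2/\pi}\,ae^{-a\rho}$, whose planar density is at most $2a^2/\pi$. By (13), the expectation of (12) is at most $a^2[\bar\nu+8\bar d+4(\kappa-\kappa^{-1})L]-4a$. Optimization in $a$ gives, at every depth,

$$B\ge\frac4{\bar\nu+8\bar d+4(\kappa-\kappa^{-1})L}.\tag{14}$$

### Upper bound without mismatch

For a constant $\mu\in[1,2]$, let $h_\mu=-\mu\Delta_\rho-2/\rho+4/\mu\ge0$. Its normalized ground state is $\chi_\mu\propto e^{-2\rho/\mu}$, with $\chi_\mu(0)^2=8/\pi\mu^2$. On the orthogonal complement of $\chi_\mu$, the spectral gap and the form bound on $1/\rho$ give $h_\mu\ge c_1(1-\Delta_\rho)$ with a constant $c_1>0$.

We decompose states accordingly as $\psi=\chi_\mu(\rho)g(z_1,z_2)+\psi^\perp$. We also put $w=2/\rho-2/r\ge0$, a function of $\rho$ and $z=z_1-z_2$.

**Lemma 4.** *Let $\xi\to0$ and $\mu\to1$, with $M$ fixed. If $\psi$ is normalized and $\langle\psi,h_\mu\psi\rangle=O(\xi)$, then $\|g\|\to1$ and*

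$$\langle\psi,w\psi\rangle\ge32\int\min(|z_1-z_2|,M\xi)\,|g|^2-o(\xi).$$

*Proof.* Replace $|z|$ in $w$ by $\min(|z|,M\xi)$, which only lowers $w$. By scaling, $\|w(\cdot,M\xi)\|_{L^{3/2}}=O(\xi^{1/3})$. Moreover, $\langle\psi^\perp,(1-\Delta_\rho)\psi^\perp\rangle=O(\xi)$.

The embedding $H^1(\mathbb R^2)\subset L^6$ shows that $\psi^\perp$ contributes $O(\xi^{4/3})$. The component $\chi_\mu g$ contributes $O(\xi)$, so the cross term is $O(\xi^{7/6})$. Finally, $\int w\,d^2\rho=4\pi|z|$, and dominated convergence gives $\int w\chi_\mu^2\,d^2\rho=(32+o(1))|z|$ as $z\to0$. ∎

Without mismatch, $4-B=\inf\operatorname{spec}(h_1+K_1+K_2+w)$, and each term is nonnegative. Consider a state whose expectation is at most $32M/k$. Lemma 4 applies with $\xi=1/k$, and $\langle g,(K_1+K_2)g\rangle=O(1/k)$. In the variables $k_iz_i$, the hypothesis of Lemma 3(a) then holds with a bound $O(k^{-3})$. Since $D_M\le M$, the remaining states need no estimate. Thus

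$$B\le4-\frac{32}k\big(D_M(\theta_1,\theta_2)-o(1)\big)\qquad\text{uniformly in }V_1,V_2.\tag{15}$$

**Theorem 2.** *Assume there is no mismatch, and let $k\to\infty$.*

*(a) Concentric rectangular wells with fixed angles have $B=4-32\,(D(\theta_1,\theta_2)+o(1))/k$. The supremum over all pairs of potentials is $4-32\,(\min D+o(1))/k$.*

*(b) For rectangular wells of common width, the maximum is attained for large $k$. The number $kL_{\max}$ approaches the set of those $\ell$ that minimize $D$ along the curve $2\theta_i/\cos\theta_i=\gamma_i\ell$.*

*(c) If $k_1=k_2=k$, a single rectangular well is optimal among all shapes to this order, and*

$$B_{\max}=4-\frac{32d_*+o(1)}k,\qquad kL_{\max}\to\ell_* .$$

*Proof.* Parts (a) and (b) follow from (14), (15) and (3), as in Theorem 1. For (c), use

$$D(\theta_1,\theta_2)=\tfrac12d(\theta_1)+\tfrac12d(\theta_2)+\int(F_{\theta_1}-F_{\theta_2})^2dz$$

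together with Lemma 1. ∎

For deep wells, part (c) gives the explicit form of the relation between height and peak position that was observed numerically in [2].

### Upper bound with mismatch

**Step 1.** We show that $B\to4$ requires $kL\to0$ and $k^2L\to\infty$.

By (13), $B\to4$ provides normalized states in which the expectation of

$$h_1-(\nu-1)\Delta_\rho+K_1+K_2+w$$

tends to zero. Every term is nonnegative, so $\psi^\perp$ and $\nabla_\rho\psi^\perp$ tend to zero. It follows that $\int(\nu-1)|g|^2\to0$ and $\langle g,K_ig\rangle\to0$. Also, $z_1-z_2\to0$ in probability under $|g|^2$.

Choose $i$ with $\delta_i>0$. The probability of finding particle $i$ in the well tends to zero. Since $K_i\ge V_i-\varepsilon_i$, this forces $\varepsilon_i/\nu_ik_i^2\to1$. The inner wave number $q_i$ and the decay rate $u_i$ of $\varphi_i$ satisfy

$$(\nu_i+\delta_i)\,q_i\tan(q_iL/2)=\nu_iu_i,\qquad\varepsilon_i=(\nu_i+\delta_i)q_i^2=\nu_i(k_i^2-u_i^2),\tag{16}$$

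with $q_iL<\pi$. Hence $kL\to0$.

Next, the one-dimensional inequality $\|f\|_\infty^2\le\|f\|\|f'\|$ gives $K_1\ge\frac12\nu_1p_{z_1}^2-C(k^2L)^2$. If $k^2L$ stayed bounded along a subsequence, so would $\|\partial_1g\|$. The same inequality bounds the probability of $|z_1-z_2|<x$ by $2x\|\partial_1g\|$. This contradicts $z_1-z_2\to0$.

**Step 2.** Assume $kL\to0$ and $\xi:=1/(k^2L)\to0$. Each well then has one bound state, and (16) gives $u_i=(1+o(1))k_i^2L/2$. The gap of $K_i$ is $\nu_iu_i^2$, which is of order $\xi^{-2}$.

On the scale $\xi$, the density $\varphi_i^2$ approaches $u_ie^{-2u_i|z|}$, with uniform exponential tails. The probability of being in the well is $(1+o(1))u_iL$. Therefore

$$\bar\nu-1=(1+o(1))\frac{\Gamma L^2}2,\qquad\bar d=(1+o(1))\frac\Lambda L,$$

where

$$\Gamma=\delta_1k_1^2+\delta_2k_2^2,\qquad\Lambda=\frac{k_1^{-4}+k_1^{-2}k_2^{-2}+k_2^{-4}}{k_1^{-2}+k_2^{-2}}.\tag{17}$$

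We next replace $\nu$ by its mean. Let $f$ be a transverse state, and let $f^\perp$ be its component orthogonal to $\varphi_1\varphi_2$. Then $\langle f,(\nu-\bar\nu)f\rangle\ge-3\delta\|f\|\|f^\perp\|$. Combining this with the gap, and separately using $\nu\ge1$, we get for each planar momentum $p$

$$\nu p^2+\tfrac12(K_1+K_2)\ge\bar\nu p^2-\Sigma(p),\qquad \Sigma(p)=\min\big(C\xi^2p^4,(\bar\nu-1)p^2\big).$$

The Fourier transform of $\chi_{\bar\nu}$ decays as $|p|^{-3}$, so $\langle\chi_{\bar\nu},\Sigma\chi_{\bar\nu}\rangle=O(\xi^2|\ln\xi|)$. Decomposing a normalized $\psi$ with $\mu=\bar\nu$ gives

$$\langle\psi,\Sigma\psi\rangle\le o(\xi)+2(\bar\nu-1)\|\nabla_\rho\psi^\perp\|^2\le o(\xi)+\tfrac12\langle\psi,h_{\bar\nu}\psi\rangle .$$

Together with $W\le2/r$, this yields

$$H-\varepsilon_1-\varepsilon_2+4/\bar\nu\ge\tfrac12(h_{\bar\nu}+K_1+K_2)+w-o(\xi).$$

In states where the right side is $O(\xi)$, the gap forces $\|g-\varphi_1\varphi_2\|\to0$ up to a phase. Apply Lemma 4 and then let $M\to\infty$. The result is

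$$B\le4/\bar\nu-(32-o(1))\,\bar d .$$

This matches (14), because $L/\bar d=O(k^2L^2)\to0$. Throughout the regime of Step 2 we therefore have

$$4-B=(1+o(1))\Big(2\Gamma L^2+\frac{32\Lambda}L\Big).\tag{18}$$

**Theorem 3.** *With mismatch of GaAs/AlGaAs type, $B(L)$ attains its maximum at a finite positive width for all large $k$. With $\Gamma$ and $\Lambda$ from (17), and independently of $\kappa$,*

$$L_{\max}=(2+o(1))\,(\Lambda/\Gamma)^{1/3},\qquad B_{\max}=4-(24+o(1))\,(\Gamma\Lambda^2)^{1/3}.$$

*Proof.* The width $L_0=2(\Lambda/\Gamma)^{1/3}$ is proportional to $k^{-4/3}$, so it lies in the regime of (18), and $B(L_0)\to4$. By Step 1, all widths with $B(L)\ge B(L_0)$ lie in that regime too.

For $L=xL_0$, the bracket in (18) equals $8(\Gamma\Lambda^2)^{1/3}(x^2+2/x)$. Its unique minimum is at $x=1$. All competing widths therefore satisfy $L/L_0\to1$, and continuity in $L$ gives a maximizer. ∎

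The peak thus survives every mismatch of this type once the well is deep enough. However, any fixed excess of the barrier mass changes the law for its position from $V_0^{-1/2}$ to $V_0^{-2/3}$. This makes precise the dependence on the system anticipated in [1].

These laws are asymptotic. For GaAs/Al$_{0.3}$Ga$_{0.7}$As, where $k$ is only about 10, they do not replace numerical calculations. The exciton coupled to phonons and the peak of the polaron mass are not treated here.

## References

[1] B. Gerlach and M. A. Smondyrev, *Excitons and polarons in quantum wells*, arXiv:cond-mat/0002156.

[2] B. Gerlach, J. Wüsthoff, M. O. Dzero and M. A. Smondyrev, Phys. Rev. B **58**, 10568 (1998).

[3] E. Milman, J. Eur. Math. Soc. **17**, 1041 (2015).

[4] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Chap. 3.

[5] G. Q. Hai, F. M. Peeters and J. T. Devreese, Phys. Rev. B **48**, 4666 (1993).

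[6] M. A. Smondyrev, B. Gerlach and M. O. Dzero, arXiv:cond-mat/0003009.

[7] S. Das Sarma and B. A. Mason, Ann. Phys. **163**, 78 (1985); X. Wu, F. M. Peeters and J. T. Devreese, Phys. Rev. B **31**, 3420 (1985).

[8] E. H. Lieb and K. Yamazaki, Phys. Rev. **111**, 728 (1958).

[9] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[10] C. Mukherjee and S. R. S. Varadhan, Comm. Pure Appl. Math. **73**, 350 (2020); M. Sellke, *Almost quartic lower bound for the Fröhlich polaron's effective mass via Gaussian domination*, Duke Math. J. **173** (2024).

[11] R. L. Greene, K. K. Bajaj and D. E. Phelps, Phys. Rev. B **29**, 1807 (1984).

[12] L. C. Andreani and A. Pasquarello, Phys. Rev. B **42**, 8928 (1990).

[13] E. S. Khramtsov et al., arXiv:1508.00480.

[14] P. Duclos, P. Šťovíček and M. Tušek, arXiv:1006.5952; M. Tušek, arXiv:1205.2260.

[15] M. Kumagai and T. Takagahara, Phys. Rev. B **40**, 12359 (1989).
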